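\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hh}{\hat h}

\title{On reduction maps and the support problem for orbits of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

For a nonzero element $z$ of a number field, let $\Supp(z)$ be the set of primes at which $z$ is not a unit. The support problem began with a question of Erd\H{o}s:
\begin{quote}
Is an integer $x>1$ determined by the sets $\Supp(x^n-1)$, $n=1,2,\dots$?
\end{quote}
Corrales-Rodrig\'a\~nez and Schoof \cite{CS} showed that it is, and also treated elliptic curves.\\
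Abelian varieties were studied in \cite{BGK} and \cite{KP}, and settled by Larsen \cite{La}.\\
Bara\'nczuk \cite{Bar} passed to finite sets of points, in abelian varieties and in $K$-groups, by prescribing the $l$-parts of the orders of their reductions; see also \cite{Pe}. All these arguments use Kummer theory, and hence a group law.\\
Corvaja and Noguchi \cite{CN} proposed to replace the origin by a divisor on a semiabelian variety. They solved the analogous problem for entire curves.\\

In this paper we drop the group. We consider all sequences $\varphi(f^n(x))$, where $f$ is a rational self-map of a variety over a number field and $\varphi$ is a rational function. These include every sequence defined by a rational recurrence, linear or not, whose coefficients may depend rationally on $n$. Our answer to Erd\H{o}s's question in this generality is Theorem \ref{equal}:
\begin{quote}
If two such sequences have the same support for every $n$, and neither is degenerate, then they are algebraically related. On each residue class modulo some integer, there is a sequence of non-negligible height which is an algebraic function of terms of the first sequence, and also of terms of the second.
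\end{quote}
A sequence is degenerate when some monomial in its shifts grows more slowly than the orbit, as happens for $2^n$ and $n!$. Theorem \ref{support} treats inclusions of supports. For maps of zero algebraic entropy and for quasi-finite maps it also factorizes a monomial in the first sequence. Theorem \ref{unicity} shows that the primes at which an orbit meets a suitable divisor determine the variety, the map and the orbit up to a finite correspondence. The last two sections give explicit consequences, for example for $n!+1$ and for Legendre polynomials. Everything is deduced from Theorem \ref{main}, which takes over the role of Bara\'nczuk's theorem on prescribed reductions.

We use one deep input, Vojta's inequality with truncated counting function (Theorem \ref{vojta}). It was conjectured in \cite{Vo}. A proof and a Lean formalization have recently been announced by OpenAI \cite{O1,O2}; see \cite{Bac} for an account. We have not checked that proof. A reader who does not wish to rely on it should read our theorems as consequences of Theorem \ref{vojta}.

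Silverman \cite{Si} introduced the use of Vojta's inequality on blow-ups to bound common divisors. It was applied to orbits of morphisms by Huang \cite{Hu} and Matsuzawa \cite{Ma}, and the $abc$ inequality was applied to them in \cite{GNT}. In those settings the term coming from the canonical class vanishes, or becomes negligible after iterating the map. For a general recurrence this term is as large as the numbers under study. Moreover the heights may fluctuate, and a prime that has entered the sequence may stay in it. Sections 4 and 5 deal with these three difficulties.

\section{Orbit systems.}

\textit{Notation.}\\

\begin{tabular}{ll}
$F$ & a number field\\
$v$ & a finite prime of $F$, of norm $Nv$\\
$S$ & a finite set of primes\\
$h$ & the logarithmic height on $\mathbb P^N(F)$, relative to $F$; $h(z)=h(1:z)$\\
$\rad(z)$ & $=\sum_{v\in\Supp(z)}\log Nv$\\
$r_v$ & reduction modulo $v$
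\end{tabular}\\

Let $C$ be a constructible subset of a projective variety and $P$ a rational point. The condition $r_v(P)\in C$ is defined by spreading out. Outside a finite set of primes independent of $P$, it does not depend on choices, and it is compatible with Boolean operations and with inverse images under morphisms.

\begin{defn}
An \textbf{orbit system} consists of a geometrically irreducible projective variety $X/F$ of positive dimension, a dominant rational map $f:X\dashrightarrow X$, and a Zariski dense sequence $x_n\in X(F)$ in the domain of $f$ with $x_{n+1}=f(x_n)$. We put
$$L=F(X),\qquad \sigma=f^*:L\to L,\qquad H(n)=1+h(x_n),\qquad z_n=z(x_n)\quad(z\in L).$$
\end{defn}

A statement holds for \emph{general} $n$ if it holds whenever $x_n$ is outside some proper closed subset. Subfields of $L$ always contain $F$. A subfield $M$ is \emph{stable} if $\sigma M\subset M$; it is then finite over $\sigma M$. We write $F\{z\}$ for the algebraic closure of $F(z,\sigma z,\sigma^2z,\dots)$ in $L$. A \emph{monomial} in $z\in L^*$ is a finite product $\prod_i(\sigma^iz)^{e_i}$ with integers $e_i$ not all zero.

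\begin{defn}
A subfield $M$ is \textbf{slow} if there is a sequence of indices $n$, along which $x_n$ eventually avoids each proper closed subset, and along which $h(z_n)=o(H(n))$ for all $z\in M$. An element $z\in L^*$ is \textbf{degenerate} if some monomial in $z$ lies in a slow subfield stable under a power of $\sigma$.
\end{defn}

A slow subfield has smaller transcendence degree than $L$. Thus on a curve, $z$ is degenerate only if some monomial in $z$ is constant.

A \emph{model} of $L$ is a smooth projective variety with function field $L$. Its Picard group is finitely generated, by the theorems of Mordell--Weil and N\'eron--Severi. By a \emph{valuation} $E$ we mean a prime divisor on some model, identified with $\ord_E$. It is \emph{exceptional} on a model where its centre has codimension at least two. It is \emph{vertical} over a subfield $M$ if $\ord_E$ is nontrivial on $M^*$.

We define $f(E)$ by requiring that $\ord_E\circ\,\sigma$ be a positive multiple of $\ord_{f(E)}$. This map on valuations is surjective with finite fibres. It sends all but finitely many prime divisors of a model to prime divisors of that model. The valuations $E'$ with $f^t(E')=E$ for some $t\ge0$ are the \emph{ancestors} of $E$. If $M$ is stable, an ancestor of $E$ is vertical over $M$ exactly when $E$ is, because $M$ is algebraic over $\sigma^tM$. We call $E$ \emph{wandering} if infinitely many of its ancestors are prime divisors of a given model. This does not depend on the model, and it persists when $f$ is replaced by an iterate.

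Some results need one of the following conditions. Both pass to iterates.
\begin{description}
\item{(T1)} $f$ has zero algebraic entropy: $\limsup_t\deg(\sigma^tz)^{1/t}\le1$ for all $z\in L$. Here $\deg z$ is the least degree of two forms whose quotient is $z$.
\item{(T2)} $f$ restricts to a quasi-finite morphism $U\to U$, where $U\subset X$ is open and contains $x_0$.
\end{description}

\begin{thm}[Vojta's inequality \cite{Vo,O1,O2}]\label{vojta}
Let $Y/F$ be smooth and projective, $\Delta$ a simple normal crossings divisor (possibly zero), $A$ an ample divisor and $\varepsilon>0$. For all $P\in Y(F)$ outside a proper closed subset,
$$h_{K_Y+\Delta}(P)\le\sum_{r_v(P)\in\Delta}\log Nv+\varepsilon h_A(P)+O(1).$$
\end{thm}

The next lemma is known, see \cite{BGT,BHS}. We recall its proof.

\begin{lem}\label{sparse}
For a proper closed subset $Z\subset X$, the set of $n$ with $x_n\in Z$ has density zero. For $m\ge1$, the fixed field of $\sigma^m$ is $F$.
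\end{lem}

\begin{proof}
Each subsequence $(x_{j+mn})_n$ is dense. Otherwise a tail of the orbit would lie in $m$ images of a closed set of smaller dimension.

Suppose that $Z\ne X$ is minimal among the closed sets visited with positive upper density. For some $m\ge1$, the $n$ with $x_n,x_{n+m}\in Z$ have positive upper density. By minimality these $x_n$ are dense in $Z$. Hence $f^m$ maps $Z$ into $Z$ wherever it is defined, and $Z$ contains a subsequence as above. This is a contradiction.

Let $\sigma^mz=z$. If the map $z:X\dashrightarrow\mathbb P^1$ is defined at $x_{n+m}$, then it is defined at $x_n$ and has the same value there. So $z$ is constant on the dense set $\{x_{mn}\}$.
\end{proof}

\section{Examples of orbit systems.}

Take any infinite, everywhere defined orbit of a rational point under a rational map. The Zariski closures of its tails stabilize, and the map permutes the components of the limit cyclically. So, after finitely many terms are dropped, the orbit splits into orbit systems along the residue classes modulo some $m$.\\

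\textbf{Joint systems.}\\
Given two orbit systems, apply this remark to the sequence of pairs $(x_n,x'_n)$. We call the resulting systems the \emph{joint systems}. By Lemma \ref{sparse}, the function field of each is a compositum of the two given function fields, and these are stable subfields of it.\\

\textbf{Recurrences.}\\
A recurrence $u_{n+d}=R(n,u_n,\dots,u_{n+d-1})$ with $R$ rational defines the orbit $(n,u_n,\dots,u_{n+d-1})$. If the recurrence is linear in the $u_i$, the degrees of the iterates grow at most linearly, so (T1) holds.\\

\textbf{Groups and endomorphisms.}\\
Translations of algebraic groups, polynomial automorphisms of affine space and finite endomorphisms of projective varieties satisfy (T2).\\

\textbf{A degenerate pair.}\\
Let $\varphi_n=n!$ and $\psi_n=\prod_{j=1}^n(2^j-1)$. The sequences $n,2^n,\varphi_n,\psi_n$ are algebraically independent, since their logarithms have different orders of growth. Hence $\mathbb Q\{\varphi\}\cap\mathbb Q\{\psi\}=\mathbb Q$. Yet $\Supp(\varphi_n)\subset\Supp(\psi_n)\cup\{2\}$ by Fermat's theorem. So Theorem \ref{support} must allow for degenerate sequences.

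\section{Vojta's inequality along an orbit.}

Call a real sequence \emph{admissible} if it is defined and is $O(H(n))$ for general $n$. Since $f$ is defined at every $x_n$, there is $c>0$ with $H(n+1)\le e^cH(n)$ for all $n$. So the shift of an admissible sequence is admissible. We first construct an average which is an eigenvector of the shift. The weights are in the spirit of Patterson \cite{Pa}.

\begin{lem}\label{mean}
There are a number $\lambda\ge1$ and a linear form $\av{\,\cdot\,}$ on admissible sequences such that $\av a\ge0$ if $a(n)\ge0$ for general $n$, and
$$\av H=1,\qquad \av1=0,\qquad \av{a(n+1)}=\lambda\av{a(n)}.$$
\end{lem}

\begin{proof}
Choose proper closed subsets $Z_1\subset Z_2\subset\cdots$ such that every proper closed subset lies in one of them. Fix $t$, and put $\delta=1/t$ and $\ell=t^2$. To the block $[j\ell,(j+1)\ell]$ attach the slope
$$s_j=\ell^{-1}\bigl(\log H((j+1)\ell)-\log H(j\ell)\bigr)\le c.$$
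Since $\log H\ge0$, the $j$ with $s_j\ge-\delta$ have lower density at least $\delta/(c+\delta)$. Fix an integer $J>2(c+\delta)/\delta$. By Lemma \ref{sparse} there is such a $j\ge t$ for which the blocks $j,\dots,j+J$ contain no $n$ with $x_n\in Z_t$. The slope cannot increase by more than $\delta/2$ at each of these $J$ steps. Let $i\ge j$ be the first index with $s_{i+1}\le s_i+\delta/2$. Put $s=s_i\in[-\delta,c]$ and $n_0=(i+1)\ell$.

Define $w_t(n)=\gamma e^{-s(n-n_0)-\delta|n-n_0|}$ for $n_0-\ell\le n<n_0+\ell$, and $w_t(n)=0$ otherwise. Choose $\gamma$ so that $\sum w_t(n)H(n)=1$; then $\gamma H(n_0)\le1$. We have
$$\sum_n|w_t(n-1)-e^sw_t(n)|\,H(n)\le e^s(e^\delta-1)+e^{s-\delta\ell}+e^{s+\delta-\delta\ell/2},$$
where the last two terms come from $n=n_0-\ell$ and $n=n_0+\ell$. The right side tends to $0$ as $t\to\infty$. Along a nonprincipal ultrafilter put $\av a=\lim_t\sum_nw_t(n)a(n)$ and $\lambda=\lim_te^s$. Finally $\av1=0$, because $H(n)\to\infty$ by Northcott's theorem.
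\end{proof}

We fix this average. For $z\in L$ and for a divisor $D$ on a model put $\hh(z)=\av{h(z_n)}$ and $\hh(D)=\av{h_D(x_n)}$. Such limit heights are studied in \cite{GVF}. We have $\hh(D)\ge0$ for effective $D$, and $\hh(\sigma z)=\lambda\hh(z)$. By the usual inequalities for heights of sums, products and roots,
$$k=\{z\in L:\ \hh(z)=0\}$$
is a stable subfield, algebraically closed in $L$. It is slow. Indeed, enumerate $k$ as $z^{(1)},z^{(2)},\dots$. The sequence $\sum_{i\le t}h(z^{(i)}_n)-H(n)/t$ has negative average, so it is negative at some $n$ with $x_n\notin Z_t$.

For a constructible, non-dense subset $C$ of a model, and for a valuation $E$, put
$$\mu(C)=\Bigl\langle\sum_{r_v(x_n)\in C}\log Nv\Bigr\rangle,\qquad \nu(E)=\inf_U\mu(U).$$
Here $U$ runs through the dense open subsets of $E$, on any model where $E$ is a divisor. The function $\mu$ is finitely additive and is compatible with inverse images under birational morphisms. If $C$ lies in an effective divisor $D$, then $\mu(C)\le\hh(D)$. We call $\nu(E)$ the \emph{mass} of $E$, and we call $E$ an \emph{atom} if $\nu(E)>0$.

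For general $n$ the point $x_n$ also projects to any model of a stable subfield $N$. We define $\hh,\mu,\nu$ for $N$ by the same formulas, with the same average. Lemmas \ref{atoms}--\ref{moving} and Theorem \ref{main} hold for $N$ and $k\cap N$ in place of $L$ and $k$, with the same proofs.

\begin{lem}\label{atoms}
\begin{enumerate}
\item[(a)] For $\varepsilon>0$ there is a model such that on it, and on every model dominating it, $\mu(Z)\le\varepsilon$ for all closed $Z$ of codimension at least two.
\item[(b)] $\mu(C)$ is the sum of the masses of the valuations whose centre, as a scheme point, lies in $C$.
\item[(c)] On each model, the exceptional valuations have finite total mass.
\item[(d)] For $z\in L^*$ we have $\av{\rad(z_n)}=\sum_{\ord_Ez\ne0}\nu(E)$ and $|\ord_Ez|\,\nu(E)\le\hh(z)$. In particular no atom is vertical over $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem \ref{vojta} with $\Delta=0$ gives $\hh(K_Y)\le0$ for each model $Y$. Let $\kappa$ be the supremum of these numbers. They do not decrease on passing to a higher model. Let $Z\subset Y$ be closed of codimension at least two, and take $\pi:Y'\to Y$ such that $\pi^{-1}Z$ is a divisor. Each component of $\pi^{-1}Z$ occurs in the effective divisor $K_{Y'}-\pi^*K_Y$. Therefore
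\begin{equation}\label{codim}
\mu(Z)\le\hh(K_{Y'})-\hh(K_Y)\le\kappa-\hh(K_Y).
\end{equation}
This proves (a).

Finitely many valuations centred in $C$ have, on a common model, disjoint dense open subsets lying over $C$. So $\mu(C)$ is at least the sum in (b). Conversely, pull $C$ back to a model as in (a), and let $E_1,\dots,E_r$ be the prime divisors whose generic points lie in it. After dense open subsets of the $E_i$ are removed, the remainder has codimension at least two. So $\mu(C)\le\sum\nu(E_i)+\varepsilon$. This proves (b).

Part (c) follows from (b) and (\ref{codim}). For (d), take a model on which $z$ is a morphism to $\mathbb P^1$ and $E$ is a divisor, and use the fibres over $0$ and $\infty$.
\end{proof}

\begin{lem}\label{transport}
The mass of a valuation of a stable subfield is the sum of the masses of the valuations of $L$ above it. Moreover
$$\lambda\nu(E)=\sum_{f(E')=E}\nu(E').$$
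\end{lem}

\begin{proof}
Let $g$ be a morphism of models inducing the inclusion of fields (resp.\ $\sigma$), such that the given valuation is a divisor on the target. For a dense open subset $U$ of this divisor, $\mu(g^{-1}U)$ equals $\mu(U)$ (resp.\ $\lambda\mu(U)$). Write $\mu(g^{-1}U)$ as a convergent sum by Lemma \ref{atoms}(b). Shrinking $U$ removes any finite set of terms whose centres do not map to the generic point of $U$. Now take the infimum over $U$.
\end{proof}

\begin{defn}
An atom $E$ is \textbf{static} if $\lambda=1$ and $f^m(E)=E$ for some $m\ge1$. All other atoms are \textbf{moving}. A stable subfield is \textbf{tame} if, on a model of it, only finitely many of its moving atoms are exceptional.
\end{defn}

By Lemma \ref{transport}, a moving atom of a stable subfield has an atom of $L$ above it. That atom is again moving.

\begin{lem}\label{moving}
Let $E$ be an atom.
\begin{enumerate}
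\item[(a)] $f(E)$ is an atom, and it is static if and only if $E$ is. The map $f$ permutes the static atoms and preserves their masses. If $E$ is static and $f^m(E)=E$, then $\ord_E\circ\,\sigma^m=\ord_E$.
\item[(b)] If $E$ is moving, then every model has infinitely many prime divisors that are atoms and ancestors of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\lambda\nu(f(E))\ge\nu(E)$. If $\lambda=1$, the mass is therefore constant along a cycle, and by Lemma \ref{transport} no atom outside the cycle maps into it. For the last claim write $\ord_E\circ\,\sigma^m=e\ord_E$, and take $z$ with $\ord_Ez=1$. Then $e^t\nu(E)\le\hh(\sigma^{mt}z)=\hh(z)$ for all $t$, so $e=1$.

(b) The set $f^{-t}(E)$ has mass $\lambda^t\nu(E)$. If $\lambda=1$, these sets are pairwise disjoint. So in every case the ancestors of $E$ have infinite total mass. Now use Lemma \ref{atoms}(c).
\end{proof}

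\begin{lem}\label{tame}
A stable subfield $N$ is tame in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda=1$;
\item[(b)] $N$, with the induced map and orbit, comes from a system satisfying (T1) or (T2);
\item[(c)] $N$ is a finite extension of a tame subfield.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a model of $N$ and an exceptional moving atom $E$. By Lemma \ref{moving}(b), $E$ has an ancestor $E_0$ which is an atom and a prime divisor of the model, and for which $f(E_0)$ is exceptional. There are finitely many such $E_0$, and $\nu(E)\ge\nu(E_0)$. So these masses are bounded below, and Lemma \ref{atoms}(c) applies.

(b) If $N\subset k$, there are no atoms. Otherwise take $z\in N\setminus k$. Under (T1), the estimate $\lambda^t\hh(z)=\hh(\sigma^tz)=O(\deg\sigma^tz)$ gives $\lambda=1$. Under (T2), spreading out $f:U\to U$ shows that $r_v(x_n)\in U$ for all $n$ and all $v$ outside a finite set. So all atoms are centred in $U$. By quasi-finiteness, if the centre of $E_0$ in $U$ has codimension one, so does that of $f(E_0)$. By Lemma \ref{moving}(b), applied on a resolution, every moving atom thus has a centre of codimension one.

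(c) Let $E$ be a moving atom of $N$. Its restriction is an atom. If the restriction were static, then $E$ would have a finite forward orbit, contrary to Lemma \ref{moving}(a). So, with finitely many exceptions, $E$ lies above a prime divisor of a fixed model of the subfield. It is then a divisor on the normalization of that model in $N$.
\end{proof}

\section{Main technical result.}

\begin{thm}\label{main}
Let $\mathcal U$ be the group of all $z\in L^*$ such that $\ord_Ez=0$ for every moving atom $E$. Elements of $\mathcal U$ that are multiplicatively independent modulo $k^*$ are algebraically independent over $k$. In particular $\mathcal U/k^*$ has finite rank.
\end{thm}

An element of $\mathcal U$ may have a large radical, carried by static atoms. We shall cancel most of it by comparing distant terms of the orbit.

\begin{proof}
\textbf{Step 1.} \emph{For $q\ge2$ there is $C$ such that, if $z_1,\dots,z_q\in F^*$ have sum zero and no proper subsum vanishes, then}
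\begin{equation}\label{abc}
h(z_1:\dots:z_q)\le C\Bigl(1+\sum\rad(z_i)\Bigr).
\end{equation}
This is a standard consequence of Theorem \ref{vojta}; compare \cite[Theorem 2.1]{Bac}. We prove it by Noetherian induction for the solutions lying in a closed subset $V$ of the torus of $\mathbb P^{q-1}$. We may assume that $V$ is irreducible of positive dimension, and that these solutions are dense in it. If $V$ were invariant under a nontrivial one-parameter subgroup, then $\sum z_i\tau^{e_i}$ would vanish identically in $\tau$, with the $e_i$ not all equal. This would give a vanishing proper subsum. So $V$ has finite stabilizer, and by Iitaka's theorem it is of log general type (see \cite{Ab}). That is, there are $Y,\Delta$ as in Theorem \ref{vojta}, with $K_Y+\Delta$ big, and a proper birational morphism $Y\setminus\Delta\to V$. Outside a fixed finite set of primes, a solution can meet $\Delta$ only at primes of $\bigcup\Supp(z_i)$. So Theorem \ref{vojta} gives (\ref{abc}) outside a proper closed subset of $V$, which completes the induction.\\

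\textbf{Step 2.} \emph{For $s\ge1$ there are $T$ and $C$ with the following property. Let $Y(0),\dots,Y(T)\in(F^*)^{s+1}$ be solutions of $Y_0+\dots+Y_s=0$ with no vanishing proper subsum. Assume that any $s$ of them whose indices form an arithmetic progression are linearly independent. Put $\omega_j(t)=Y_j(t)/Y_j(0)$ and $R=\sum_{j,t}\rad(\omega_j(t))$. Then}
$$\min_th(Y(t))\le C(1+R).$$
As in \cite{EGST}, we use a determinant to pass to an equation in the ratios. Call a number or a projective point \emph{small} if its height is $O(1+R)$, with a constant depending only on $s$ and $F$.

The matrix $(\omega_j(t))_{0\le t<s,\,0\le j\le s}$ has rank $s$ and annihilates $Y(0)$. So $Y(0)$ is proportional to the vector of its signed maximal minors. Expanding these minors gives $Y_j(0)=\gamma\sum_{a=1}^{s!}z_{ja}$, where each $z_{ja}$ is, up to sign, a product of $\omega$'s. For every $t$ it follows that
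$$\sum_{j,a}z_{ja}\,\omega_j(t)=\gamma^{-1}\sum_jY_j(t)=0.$$
Partition the pairs $(j,a)$ into blocks giving minimal vanishing subsums, and colour $t$ by this partition. By van der Waerden's theorem, if $T$ is large in terms of $s$, there is an arithmetic progression $t_1,\dots,t_s$ of one colour.

Join $j$ and $l$ if some $(j,a)$ and $(l,b)$ lie in one block of this partition. The resulting graph is connected, since no proper subsum of $Y(t_1)$ vanishes. For an edge, (\ref{abc}) shows that $z_{ja}\omega_j(t_i)/(z_{lb}\omega_l(t_i))$ is small for every $i$. Divide by the same expression for $i=1$ and use connectedness. We find that the $s$ projective points
$$\bigl(Y_j(t_i)/Y_j(t_1)\bigr)_{0\le j\le s},\qquad 1\le i\le s,$$
are small. As vectors they are linearly independent and annihilate $Y(t_1)$. By Cramer's rule $Y(t_1)$ is small.\\

\textbf{Step 3.} Suppose that some elements of $\mathcal U$ are algebraically dependent over $k$. Take a polynomial relation $y_0+\dots+y_s=0$ with the least number of terms. Each $y_j$ includes its coefficient, and lies in $\mathcal U$ because $k^*\subset\mathcal U$. Any $s$ of the $y_j$ are linearly independent over $F$. It suffices to prove that $y_1/y_0\in k$.

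We claim that for each $m\ge1$ and for general $n$, the vectors
$$Y(t)=\bigl(y_j(x_{n+mt})\bigr)_{0\le j\le s},\qquad 0\le t\le T,$$
satisfy the hypotheses of Step 2. Let $\tau$ be a positive power of $\sigma$, and put $y=(y_1,\dots,y_s)$. It is enough to show that $y,\tau y,\dots,\tau^{s-1}y$ are linearly independent over $L$. If they are not, their span is a proper subspace mapped into itself by $\tau$. Its reduced echelon basis is fixed by $\tau$, so it has entries in $F$ by Lemma \ref{sparse}. Then $y_1,\dots,y_s$ are linearly dependent over $F$, a contradiction.\\

\textbf{Step 4.} The atoms at which some $y_j$ has nonzero order are static, and have finite total mass. Let $\varepsilon(m)$ be the mass of those whose period does not divide $m$. Then $\varepsilon(M!)\to0$ as $M\to\infty$. By Lemma \ref{moving}(a), the function $\sigma^{mt}y_j/y_j$ has order zero at all moving atoms, and at all static atoms of period dividing $m$. Since $f$ permutes the static atoms, preserving masses and periods, Lemma \ref{atoms}(d) gives
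$$\av{\rad((\sigma^{mt}y_j/y_j)_n)}\le2\varepsilon(m).$$

Suppose that $\ord_E(y_j/y_l)>0$ for some atom $E$ and some $j,l$. Then $E$ is static. Let $m$ be a multiple of its period. The functions $\sigma^{mt}(y_j/y_l)$, $0\le t\le T$, are all regular and vanish along a dense open subset $U$ of $E$. Hence, for general $n$,
$$\sum_{r_v(x_n)\in U}\log Nv\le\min_th(Y(t))+O(1).$$
Apply Step 2 and take averages. This yields $\nu(E)\le2C(s+1)(T+1)\varepsilon(m)$. The constants $C$ and $T$ do not depend on $m$, so $\nu(E)=0$, a contradiction.

Thus $\av{\rad((y_j/y_0)_n)}=0$ for all $j$. Applying (\ref{abc}) to $\sum_j(y_j/y_0)_n=0$ and averaging, we get $\hh(y_1/y_0)=0$.
\end{proof}

\section{Corollaries of Theorem \ref{main}.}

\begin{cor}\label{almostall}
Let $N$ be a tame subfield. On a model of $N$, all but finitely many prime divisors are moving atoms or are vertical over $k\cap N$. Every wandering valuation of $N$ that is not vertical over $k\cap N$ is a moving atom.
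\end{cor}

\begin{proof}
We may use a model on which all moving atoms are divisors. Let $\mathcal D$ be the set of prime divisors of neither kind, and suppose that it is infinite. Since the Picard group is finitely generated, the principal divisors supported on $\mathcal D$ form a group of infinite rank. The corresponding functions lie in $\mathcal U$, while the elements of $(k\cap N)^*$ have order zero along all members of $\mathcal D$. This contradicts Theorem \ref{main}. A valuation as in the second claim therefore has an ancestor which is a moving atom, and Lemma \ref{moving}(a) applies.
\end{proof}

With Lemma \ref{tame} this gives the following statement about reduction maps.

\begin{thm}\label{dense}
Assume (T1) or (T2). Let $D$ be a wandering prime divisor on a model, not vertical over any slow stable subfield. Then for every closed subset $Z\subsetneq D$ there are infinitely many primes $v$ such that $r_v(x_n)\in D\setminus Z$ for some $n$.
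\end{thm}

\section{Support problem for orbit systems.}

We use the following fact. Let $M$ be algebraically closed in $L$, and let a model of $L$ admit a morphism to a model of $M$. If all components of the divisor of $z\in L^*$ are vertical over $M$, then $z\in M$. Indeed, $z$ has no poles on the generic fibre.

\begin{lem}\label{share}
Let $N_1,N_2$ be stable subfields, algebraically closed in $L$. A moving atom that is vertical over both is vertical over $N_1\cap N_2$.
\end{lem}

\begin{proof}
Take a model with morphisms to models of $N_1$ and $N_2$. By Lemma \ref{moving}(b), infinitely many of its prime divisors are ancestors of the atom. They are vertical over both fields. Some nonzero combination of them is the divisor of a function $z$, and then $z\in N_1\cap N_2$. So one ancestor is vertical over the stable field $N_1\cap N_2$. Hence so is the atom itself.
\end{proof}

\begin{thm}\label{support}
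Every orbit system has a slow stable subfield $k$, containing all $z$ with $h(z_n)=o(H(n))$, with the following property. Let $\varphi,\psi\in L^*$ satisfy
$$\Supp(\varphi_n)\subset\Supp(\psi_n)\cup S\qquad\text{for general } n,$$
and put $W=F\{\varphi\}\cap F\{\psi\}$.
\begin{enumerate}
\item[(a)] Either $W\not\subset k$, or some monomial in $\varphi$ lies in $k$.
\item[(b)] Under (T1) or (T2), some monomial in $\varphi$ equals $ab$ with $a\in W$ and $b\in k$. In a joint system, it is enough that the system on which $\varphi$ is defined satisfies (T1) or (T2).
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ be as in Section 4. Let $E$ be a moving atom with $\ord_E\sigma^i\varphi\ne0$, and suppose that $\ord_E\sigma^i\psi=0$. Choose a dense open $U\subset E$ along which $(\sigma^i\varphi)^{\pm1}$ is regular and vanishes, and $\sigma^i\psi$ is a unit. Outside a fixed finite set of primes, $r_v(x_n)\in U$ implies $v\in\Supp(\varphi_{n+i})\setminus\Supp(\psi_{n+i})$. So $\mu(U)=0$, which is impossible. Thus $E$ is vertical over $F\{\varphi\}$ and $F\{\psi\}$. By Lemma \ref{share} it is vertical over $W$.

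(a) Suppose that no monomial in $\varphi$ lies in $k$. By Theorem \ref{main}, the $\sigma^i\varphi$ cannot all lie in $\mathcal U$. So an atom $E$ as above exists. It is vertical over $W$ and not over $k$.

(b) By Lemma \ref{tame}, $\varphi$ lies in a tame subfield $N$ which is algebraically closed in $L$. Then $W\subset N$. Take a model of $N$ with morphisms to models of $W$ and of $k\cap N$. By Corollary \ref{almostall}, the divisor of $\prod(\sigma^i\varphi)^{e_i}$ splits as $A_e+B_e+C_e$, linearly in $e$, where $A_e$ is supported on moving atoms, $B_e$ is vertical over $k\cap N$, and $C_e$ is supported on a fixed finite set. Each component of $A_e$ lies under a moving atom of $L$, so it is vertical over $W$ by the first paragraph. The exponent vectors form a group of infinite rank. Hence there is $e\ne0$ such that $C_e=0$ and $A_e$ is the divisor of a function $a$. Then $a\in W$, and the quotient $b$ of the monomial by $a$ lies in $k$.
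\end{proof}

We do not know whether (b) holds for every rational map. The next theorem needs no assumption on the maps, and no comparison between their heights.

\begin{thm}\label{equal}
Let $\varphi$ and $\psi$ be nondegenerate functions on two orbit systems. Suppose that
$$\Supp(\varphi_n)\setminus S=\Supp(\psi_n)\setminus S$$
whenever both terms are defined and nonzero. Then in every joint system the field $F\{\varphi\}\cap F\{\psi\}$ contains an element $w$ with $\limsup h(w_n)/H(n)>0$.
\end{thm}

\begin{proof}
Let $L=L_1L_2$ be the field of a joint system. Since $k\ne L$, we may assume by symmetry that $L_1\not\subset k$. Then the height of the first system has positive average. The argument showing that $k$ is slow now shows that $k\cap L_1$ is slow for the first system. It is stable under a power of the first map, so it contains no monomial in $\varphi$. Apply Theorem \ref{support}(a).
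\end{proof}

We turn to divisors. Call a prime divisor $D$ \emph{primitive} if it does not come from a system of smaller dimension, even on a finite cover. More precisely, we require the following. Let $N$ be a finite extension of $L$ to which some $\sigma^m$ extends, and let $M\subset N$ be a $\sigma^m$-stable subfield of smaller transcendence degree. Then no valuation of $N$ above $D$ is vertical over $M$. On a curve every point is primitive.

\begin{thm}\label{unicity}
For $i=1,2$ let $(X_i,f_i,(x_{i,n}))$ be an orbit system with $X_i$ smooth, and let $D_i\subset X_i$ be a wandering primitive prime divisor. For each $i$ assume that (T1) holds, or that (T2) holds, or that $D_i$ is smooth and $K_{X_i}+D_i$ is big. Suppose that for all $n$ and all $v\notin S$
$$r_v(x_{1,n})\in D_1\quad\text{if and only if}\quad r_v(x_{2,n})\in D_2.$$
Then $\dim X_1=\dim X_2$, and every joint system projects generically finitely onto both $X_1$ and $X_2$.
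\end{thm}

\begin{proof}
Let $L=L_1L_2$ as before, and let $N_i$ be the algebraic closure of $L_i$ in $L$. We may assume that $L_1\not\subset k$. By primitivity $D_1$ is not vertical over $k\cap L_1$.

We claim that $D_1$ is a moving atom. If $L_1$ is tame, this is Corollary \ref{almostall}. Otherwise, by Lemma \ref{tame}, $\lambda>1$ and the third assumption holds. Take a model $Y\to X_1$ as in Lemma \ref{atoms}(a) on which the strict transform $D'$ of $D_1$ is smooth. Since $X_1$ and $D_1$ are smooth, $K_Y+D'$ exceeds the pull-back of $K_{X_1}+D_1$ by an effective divisor. Theorem \ref{vojta} gives
$$\nu(D_1)+\varepsilon\ge\mu(D')\ge\hh(K_{X_1}+D_1)>0.$$
As $\varepsilon$ is arbitrary, the claim follows.

Let $E$ be a moving atom of $L$ above $D_1$. Its centre on $X_2$ lies in $D_2$, since otherwise the hypothesis gives $\mu(U)=0$ for a dense open $U\subset E$. By Lemma \ref{share}, $E$ is vertical over $N_1\cap N_2$. Primitivity forces $N_1\cap N_2=N_1$. Then $L_2\not\subset k$ as well, and by symmetry $N_2\subset N_1$. So $L$ is finite over $L_1$ and over $L_2$.
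\end{proof}

\section{The case of linear recurrences of order two.}

\begin{thm}\label{ordertwo}
Let $(a_n)$ and $(a'_n)$ be sequences in $F^*$ with
$$a_{n+2}=p(n)a_{n+1}+q(n)a_n,\qquad a'_{n+2}=p'(n)a'_{n+1}+q'(n)a'_n$$
for large $n$, where $p,q,p',q'$ are rational functions over $F$. Assume that $h(a_n)/\log n\to\infty$, that $h(a_n)=O(h(a_{n+1}/a_n))$, and that for no $i\ge1$ is $a_{n+i}/a_n$ eventually a rational function of $n$. Assume the same for $(a'_n)$. If $\Supp(a_n)\setminus S=\Supp(a'_n)\setminus S$ for all large $n$, then for all large $n$
$$\frac{a'_{n+1}}{a'_n}=\frac{p(n)\,q'(n)}{p'(n)\,q(n)}\cdot\frac{a_{n+1}}{a_n}.$$
\end{thm}

\begin{proof}
The assumptions imply $pqp'q'\ne0$. Split the orbit $(n,a_n,a_{n+1},a'_n,a'_{n+1})$ into orbit systems modulo some $m$, and fix one of them. It satisfies (T1), so $\lambda=1$ and all stable subfields are tame. Let $\tau,a^{(i)},a'^{(i)}\in L$ be the functions with values $n,a_{n+i},a'_{n+i}$. Put $z=a^{(1)}/a^{(0)}$ and $z'=a'^{(1)}/a'^{(0)}$. By the growth assumptions, $\tau\in k$ and one of $z,z'$ is not in $k$. Say $z\notin k$.

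Each $a^{(i)}$ is a linear form in $a^{(0)},a^{(1)}$ over $F(\tau)$. Let $z=\xi_i\in\mathbb P^1(F(\tau))$ be its zero, and define $\xi'_i$ likewise. By assumption the $\xi_i$ are pairwise distinct, and so are the $\xi'_i$. We have $\xi_0=\infty$, $\xi_1=0$ and $\xi_2=-q/p$. At a valuation $E$ trivial on $F(\tau)$, the function $z$ takes the value $\xi_i$ exactly when $\ord_E(a^{(i)}/a^{(i+1)})>0$. In that case $z$ takes the value $\xi_{i+mt}$ at each member of $f^{-t}(E)$.

Let $E$ be a moving atom of $L$. The number $\min(\ord_Ea^{(i)},\ord_Ea^{(i+1)})$ does not depend on $i$. So, if it were nonzero, it would be nonzero at every ancestor of $E$, contrary to Lemma \ref{moving}(b). Hence $z=\xi_i$ at $E$ if and only if $\ord_Ea^{(i)}\ne0$, and similarly for $z'$. As in the proof of Theorem \ref{support}, the equality of supports now gives
\begin{equation}\label{fibres}
z=\xi_i\text{ at }E\quad\text{if and only if}\quad z'=\xi'_i\text{ at }E.
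\end{equation}
By Lemma \ref{transport}, this also holds for the moving atoms of $N=F(\tau,z,z')$.

By Corollary \ref{almostall}, the divisor $z=\xi_0$ is a moving atom of $F(\tau,z)$. Lift it to a moving atom of $N$. If $z'$ were transcendental over $F(\tau,z)$, then by (\ref{fibres}) all ancestors of the lift would be exceptional on $(\mathbb P^1)^3$. This contradicts Lemma \ref{moving}(b). So $N$ is the function field of a curve over $k'=k\cap N$.

Each closed point of this curve with $z=\xi_i$ is wandering, and hence is a moving atom. As the $\xi'_i$ are distinct, (\ref{fibres}) shows that $z'\notin k'$. So the points with $z'=\xi'_i$ are moving atoms too. Thus $z^{-1}(\xi_i)=z'^{-1}(\xi'_i)$ as sets, for every $i$. Choose distinct $i,j\ge1$ for which all these fibres are unramified. Then $(z-\xi_i)/(z-\xi_j)$ and $(z'-\xi'_i)/(z'-\xi'_j)$ have the same divisor. So $z'=B(z)$ with $B\in\mathrm{PGL}_2(k')$, and $B(\xi_i)=\xi'_i$ for all $i$. The cases $i=0,1,2$ give $z'=(\xi'_2/\xi_2)z$. This formula is the same on every residue class.
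\end{proof}

\section{Corollaries of Theorem \ref{ordertwo}.}

A sequence $(t_n)$ is \emph{hypergeometric} if $t_{n+1}/t_n$ is a rational function of $n$. Examples are $x^n$, $\pm n!$ and $\binom{2n}{n}$. The first corollary answers Erd\H{o}s's question for such sequences.

\begin{cor}
Let $(t_n)$ and $(s_n)$ be hypergeometric sequences of integers whose absolute values grow faster than every power of $n$. If $\Supp(t_n-1)\setminus S=\Supp(s_n-1)\setminus S$ for all large $n$, then $s_n=t_n$ for all large $n$.
\end{cor}

\begin{proof}
Put $a_n=t_n-1$ and $\rho(n)=t_{n+1}/t_n$. Then $a_{n+1}-\rho(n)a_n=\rho(n)-1$. This gives a recurrence of order two, and shows that $\gcd(a_n,a_{n+1})$ divides a fixed nonzero polynomial in $n$. If $a_{n+i}/a_n$ were rational, then $t_n$ would be rational or periodic. So Theorem \ref{ordertwo} applies, and $s_n-1=g_n(t_n-1)$ with $(g_n)$ hypergeometric.

Hypergeometric sequences with pairwise non-rational quotients are linearly independent over $\mathbb Q(n)$. Neither $s$ nor $t$ is rational, so the four terms of $1-s+gt-g=0$ cancel in pairs. This gives $s=t$ or $st=1$, and the latter is impossible.
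\end{proof}

\begin{cor}
Let $P_n$ be the Legendre polynomials, and let $x,y\ge3$ be odd integers. If $\Supp(P_n(x))\setminus S=\Supp(P_n(y))\setminus S$ for all large $n$, then $x=y$.
\end{cor}

\begin{proof}
The numbers $a_n=P_n(x)$ are positive integers with
$$(n+2)a_{n+2}=(2n+3)xa_{n+1}-(n+1)a_n.$$
The ratio $a_{n+1}/a_n$ tends to $\rho(x)=x+\sqrt{x^2-1}>5$, and no positive power of this number is rational. The numbers $b_n=\sum_{j=1}^na_{j-1}a_{n-j}/j$ satisfy the classical identity $a_nb_{n+1}-a_{n+1}b_n=1/(n+1)$. So $\gcd(a_n,a_{n+1})$ divides $\mathrm{lcm}(1,\dots,n+1)=e^{n+o(n)}$. Hence Theorem \ref{ordertwo} applies, with $pq'/(p'q)=x/y$. Letting $n\to\infty$ gives $y\rho(y)=x\rho(x)$, so $x=y$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ab} D. Abramovich, \emph{Subvarieties of semiabelian varieties}, Compositio Math. 90 (1994).
\bibitem{Bac} F. Baccetti, \emph{The Skolem problem in arbitrary order and positivity for simple recurrences}, arXiv:2612.33319.
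\bibitem{BGK} G. Banaszak, W. Gajda, P. Kraso\'n, \emph{Support problem for the intermediate Jacobians of $l$-adic representations}, J. Number Theory 100 (2003).
\bibitem{Bar} S. Bara\'nczuk, \emph{On reduction maps and support problem in $K$-theory and abelian varieties}, J. Number Theory 119 (2006).
\bibitem{BGT} J. Bell, D. Ghioca, T. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).
\bibitem{BHS} J. Bell, F. Hu, M. Satriano, \emph{Height gap conjectures, $D$-finiteness, and a weak dynamical Mordell--Lang conjecture}, Math. Ann. 378 (2020).
\bibitem{GVF} I. Ben Yaacov, P. Destic, E. Hrushovski, M. Szachniewicz, \emph{Globally valued fields: foundations}, preprint (2024).
\bibitem{CS} C. Corrales-Rodrig\'a\~nez, R. Schoof, \emph{The support problem and its elliptic analogue}, J. Number Theory 64 (1997), 276--290.
\bibitem{CN} P. Corvaja, J. Noguchi, \emph{A new unicity theorem and Erd\H{o}s' problem for polarized semi-abelian varieties}, arXiv:0907.5066.
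\bibitem{EGST} J.-H. Evertse, K. Gy\H{o}ry, C. L. Stewart, R. Tijdeman, \emph{On $S$-unit equations in two unknowns}, Invent. Math. 92 (1988).
\bibitem{GNT} C. Gratton, K. Nguyen, T. Tucker, \emph{$ABC$ implies primitive prime divisors in arithmetic dynamics}, Bull. London Math. Soc. 45 (2013).
\bibitem{Hu} K. Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, Monatsh. Math. 191 (2020).
\bibitem{KP} C. Khare, D. Prasad, \emph{Reduction of homomorphisms mod $p$ and algebraicity}, J. Number Theory 105 (2004).
\bibitem{La} M. Larsen, \emph{The support problem for abelian varieties}, J. Number Theory 101 (2003).
\bibitem{Ma} Y. Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, preprint (2020).
\bibitem{O1} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, OpenAI Math Release preprint, 11 December 2026.
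\bibitem{O2} OpenAI, \emph{Effective truncated Vojta inequality in bounded degree}, Lean formalization (2026).
\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976).
\bibitem{Pe} A. Perucca, \emph{Two variants of the support problem for products of abelian varieties and tori}, arXiv:0712.2815.
\bibitem{Si} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).
\bibitem{Vo} P. Vojta, \emph{A more general $abc$ conjecture}, Internat. Math. Res. Notices (1998), no. 21.
\end{thebibliography}

\end{document}
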